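\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Shape}{\mathfrak S}
\newcommand{\B}{\mathcal B_h}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\ds}{\,d\sigma_H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\title[Stable Rigidity without Boundedness]{Stable Rigidity without Boundedness\\ in the Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\ge2$, and let $\Sigma$ be the $C^2$ boundary of an arbitrary open
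subset of $\Hn$, with constant horizontal mean curvature $h\ne0$.
We show that the perimeter of $\Sigma$ is at most $C_n|h|^{-2n-1}$ times
its Morse index, and that finite index forces compactness.
It follows that $\Sigma$ is volume-preserving stable exactly when it is
a Pansu sphere. No bound on diameter, curvature or area growth is assumed.
The proof pairs oppositely oriented sheets along horizontal lines.
\end{abstract}
\maketitle

\section{Introduction}
We remove the boundedness hypothesis from the classification of stable
boundaries in the Heisenberg groups $\Hn$, $n\ge2$.
Chen, Kao and Lien~\cite{Rig} proved that Pansu spheres are the only
volume-preserving stable $C^2$ boundaries of \emph{bounded} open sets.
They later classified the global isoperimetric minimizers~\cite{Iso}.
Their test field contains the dilation field, and its construction
needs the enclosed volume to be finite.

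In Euclidean space the compact case is due to Barbosa and
do Carmo~\cite{BdC}, and the noncompact case is do Carmo's
question~\cite{dC}. Ilias, Nelli and Soret~\cite{INS} answered it for
properly embedded hypersurfaces of bounded curvature, and
Niu~\cite{Niu} recently removed the curvature bound. Niu's theorem is
the Euclidean counterpart of the compactness statement below.
Complete stable surfaces in $\mathbb H^1$ were treated by
Rosales~\cite{Ros} and by Hurtado and Rosales~\cite{HR}.
For $n\ge2$ three difficulties arise. The Jacobi potential has no sign,
characteristic points need not be isolated, and no monotonicity formula
for perimeter is available (see the discussion in~\cite{GV}).

An open set $\Omega\subset\Hn$ has \emph{$C^2$ boundary} if every point
of $\Sigma=\partial\Omega$ has a neighbourhood in which $\Omega$ is one
side of a $C^2$ graph. Neither $\Omega$ nor $\Sigma$ has to be bounded
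or connected. For instance, every connected properly embedded $C^2$
hypersurface is such a boundary. A \emph{variation} is a smooth family
of diffeomorphisms that starts at the identity and fixes the complement
of a compact set. The changes of horizontal perimeter $P_H$ and volume
$V$ along it are then finite.

The boundary is \emph{volume-preserving stationary} if the first
derivative of $P_H$ vanishes along all variations that keep $V$ fixed.
It is \emph{volume-preserving stable} if the second derivative along
them is also nonnegative. Stationarity means that the outward horizontal
mean curvature is a constant $h$ off the characteristic set
(Lemma~\ref{lem:constraint}). We write $\B$ for the Hessian of $P_H-hV$,
and $\ind(\B)$ for its index on compactly supported fields.
Pansu spheres may have any centre and radius.

\begin{theorem}[Rigidity without boundedness]\label{thm:rigidity}
Let $n\ge2$, and let $\Omega\subset\Hn$ be an open set whose boundary
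$\Sigma$ is nonempty, $C^2$ and volume-preserving stationary.
Suppose that $h\ne0$ or that $P_H(\Sigma)<\infty$.
The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ is a Pansu ball or the exterior of one;
\item $\Sigma$ is volume-preserving stable;
\item $\ind(\B)\le1$.
\end{enumerate}
\end{theorem}

The theorem fails if both alternatives are dropped. Vertical half-spaces
are stable with $h=0$, and so are the nonflat perimeter minimizers of
Giovannardi and Verzellesi~\cite{GV}.
We deduce Theorem~\ref{thm:rigidity} from~\cite{Rig} and the following
estimate, which holds at every index. Balls are taken in the
Carnot--Carath\'eodory distance.

\begin{theorem}[The index controls the perimeter]\label{thm:index}
For $n\ge2$ there is a constant $C_n$ with the following property.
Let $\Sigma$ be the $C^2$ boundary of an open subset of $\Hn$, with
constant horizontal mean curvature $h\ne0$ and $I=\ind(\B)<\infty$.
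Then $\Sigma$ is covered by $I$ balls of radius $C_n/|h|$.
In particular it is compact. Moreover,
\begin{equation}\label{eq:index}
 |h|^{2n+1}P_H(\Sigma)\le C_n I .
\end{equation}
\end{theorem}

Disjoint unions of Pansu spheres show that the linear dependence on $I$
is optimal.

The main step is local. If $p\in\Sigma$ and $\B\ge0$ on fields supported
in $B_{2r}(p)$, Theorem~\ref{thm:local} gives
\begin{equation}\label{eq:intro-local}
 c\,r^{2n+1}\le \sigma_H(\Sigma\cap B_r(p))\le \frac{C\,r^{2n}}{|h|},
\end{equation}
where $\sigma_H$ is the perimeter measure and $c,C$ depend only on $n$.
For $h>0$, a large perimeter would force many short horizontal chords
of $\Omega$. At the two ends of such a chord the sheets bend towards each
other. A divergence identity on the space of horizontal lines bounds the
measure of these chords by a small multiple of a curvature integral.
Stability bounds that integral by the perimeter, and the resulting term
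can be absorbed. A Sobolev inequality on the same space of lines gives
the lower bound.

Several ingredients have Euclidean precedents. Playing a spectral gap
against polynomial area growth is the strategy of~\cite{INS}.
Under a curvature bound, Meeks and Tinaglia~\cite{MT} showed that
nonzero mean curvature keeps facing sheets apart.
Cinti, Serra and Valdinoci~\cite{CSV} obtained perimeter bounds from
stability by absorption in a nonlocal setting.
Covering by balls at the scale of stability is used by Song~\cite{Song}.

\begin{corollary}[Components]\label{cor:components}
In Theorem~\ref{thm:index}, $\Sigma$ has at most $I$ components.
It has exactly $I$ if and only if every component is a Pansu sphere.
\end{corollary}

We do not prove that every compact embedded hypersurface of constant
horizontal mean curvature is a Pansu sphere.
Theorem~\ref{thm:index} reduces the classification at finite index to
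that Alexandrov problem. Immersed hypersurfaces are not covered.

Section~\ref{sec:variation} derives curvature bounds from stability.
Section~\ref{sec:lines} proves the inequality for facing sheets, and
Section~\ref{sec:local} establishes~\eqref{eq:intro-local}.
The results stated above are proved in Section~\ref{sec:global}.
Appendix~\ref{app:normal} computes the derivative of the normal in the
nonhorizontal tangent direction.

\section{Second variation on unbounded boundaries}\label{sec:variation}
Bounded normalized speeds give no useful control of the Jacobi potential.
We test instead with speeds that are comparable to that of vertical
translation near the characteristic set.

\subsection{Normal data and cutoffs}
We follow the conventions of~\cite{Rig}. The left-invariant frame
\[
 X_j=\partial_{x_j}+y_j\partial_t,\qquad
 Y_j=\partial_{y_j}-x_j\partial_t,\qquad T=\partial_t
\]
is orthonormal, $[X_j,Y_j]=-2T$, and $JX_j=Y_j$, $JY_j=-X_j$.
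The connection $\nabla$ makes this frame parallel.
Let $N$ be the outward unit normal and $N_b$ its horizontal part.
On the regular set $\Sigma^*=\{N_b\ne0\}$ put
\[
 \nu=\frac{N_b}{|N_b|},\qquad
 \alpha=\frac{\langle N,T\rangle}{|N_b|},\qquad
 e_n=J\nu,\qquad S=T-\alpha\nu .
\]
Both $e_n$ and $S$ are tangent to $\Sigma$. The measure $d\sigma_H$ is
$|N_b|$ times Riemannian area, and $\nabla_b$ is the horizontal
tangential gradient. The symmetric shape operator is
$\Shape X=\nabla_X\nu+\alpha J'X$, where $J'X$ is the projection of $JX$
to the horizontal tangent space. Its trace is the mean curvature $H$.
The Jacobi potential and our curvature density are
\[
 q=|\Shape|^2+4e_n\alpha+2(n+1)\alpha^2,\qquad
 \K=|\Shape|^2+\alpha^2+|\nabla_b\alpha| .
\]
Appendix~\ref{app:normal} shows that
$\nabla_S\nu=\nabla_b\alpha+2\alpha^2e_n$. Therefore
\begin{equation}\label{eq:normal}
 |\nabla_b\nu|^2+|\nabla_S\nu|\le C\K .
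\end{equation}
Constants $c,C$ depend only on $n$. Constants implicit in $O(\cdot)$ may
depend on $\Sigma$ and on the other fixed data.

Near a characteristic point, $\Sigma$ is a graph $t=f(z)$.
With $G=\nabla f+Jz$ and $g=|G|$, one has $|\alpha|=1/g$, $\nu=\pm G/g$
and $d\sigma_H=g\,dz$. By \cite[Corollary~2.2]{Jac}, $\Sigma^*$ is dense,
and on compact subsets of the chart
\begin{equation}\label{eq:sublevel}
 \int_{\{g<\rho\}}dz=O(\rho^n),\qquad
 \int_{\{g<\rho\}}\frac{dz}{g}=O(\rho^{n-1}).
\end{equation}
Since $G$ is $C^1$, both $\K$ and $|\nabla_b\alpha|^2/\alpha^2$ are
$O(g^{-2})$. Hence they are $\sigma_H$-integrable near every
characteristic point.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals one on $[0,1]$ and
zero on $[2,\infty)$. Put $\chi_\rho=\chi(\rho|\alpha|)$, extended by
zero to the characteristic set. In the chart above, $D_z\chi_\rho$ is
$O(\rho^{-1})$ and is supported in $\{\rho/2\le g\le\rho\}$.
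The $z$-component of $S$ has length $|\alpha|$. Thus
\eqref{eq:sublevel} gives, for every compact $K\subset\Sigma$,
\begin{equation}\label{eq:capacity}
 \int_K\bigl(|\nabla_b\chi_\rho|^2+|\alpha||\nabla_b\chi_\rho|
       +|S\chi_\rho|\bigr)\ds=O(\rho^{n-1})\longrightarrow0
 \qquad(\rho\downarrow0).
\end{equation}

For concentric balls $B_r\subset B_R$, a \emph{standard cutoff} is a
function $\phi\in C_c^\infty(B_R)$ with $0\le\phi\le1$, $\phi=1$ on
$B_r$, and
\[
 |\nabla_H\phi|\le\frac C{R-r},\qquad |T\phi|\le\frac C{(R-r)^2}.
\]
Here $\nabla_H$ is the ambient horizontal gradient. To obtain one, put
$d=(R-r)/3$ and $\phi(x)=\int_{B_{r+d}}\kappa_d(y^{-1}x)\,dy$, where
$\kappa_d$ is a fixed mollifier dilated to have support in $B_d(0)$.
When the centre is fixed, we write $A(r)=\sigma_H(\Sigma\cap B_r)$.

\subsection{The Hessian and the volume constraint}
The normalized speed of a field $X$ along $\Sigma$ is
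$\varphi_X=\langle X,N\rangle/|N_b|$. We use the following facts from
\cite[Theorem~1.1, Propositions~2.6, 2.7, 2.9 and Lemma~2.8]{Jac};
see also \cite[Section~3]{Rig}. Some of them are stated there for compact
boundaries. Their proofs are carried out in charts, so they apply to
compactly supported fields on any $C^2$ boundary.

\begin{enumerate}[label=\textup{(V\arabic*)},leftmargin=3em]
\item Perimeter and volume are $C^2$ along variations. If the initial
velocity is $X$, their first derivatives are
$\delta P_H[X]=\int H\varphi_X\ds$ and $\delta V[X]=\int\varphi_X\ds$.
\item If $H=h$ on $\Sigma^*$, the second derivative of $P_H-hV$ is
$\B(X,X)$. The form $\B$ is symmetric, bilinear and local. It extends
continuously to $C^1$ fields along $\Sigma$ with support in a fixed
compact set.
\item If $H=h$ on $\Sigma^*$ and $X$ has compact support in $\Sigma^*$,
then
\[
 \B(X,Y)=\int_\Sigma\bigl(\langle\nabla_b\varphi_X,\nabla_b\varphi_Y\rangle
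          -q\varphi_X\varphi_Y\bigr)\ds .
\]
Moreover,
$\int\langle\nabla_b\alpha,\nabla_b\psi\rangle\ds=\int q\alpha\psi\ds$
for all $\psi\in C_c^1(\Sigma^*)$.
\end{enumerate}

On a graph $t=f(z)$, a vertical variation changes the volume affinely,
and the perimeter density is $|\nabla f+Jz|$. Differentiating this norm
twice and using a partition of unity gives, as in
\cite[Section~4.2]{Rig},
\begin{equation}\label{eq:vertical}
 \B(a_1T,a_2T)=\int_\Sigma\alpha^2
   \langle\nabla_ba_1,\nabla_ba_2\rangle\ds .
\end{equation}
This holds for $C^1$ functions $a_1,a_2$, with $a_1$ compactly supported
in $\{\langle N,T\rangle\ne0\}$.

We call $\Sigma$ \emph{strongly stable in} an open set $U$ if
$\B(X,X)\ge0$ for all fields with compact support in $U$.
By (V2), neither this notion nor the index depends on whether one uses
smooth or $C^1$ fields. Passing from $\Omega$ to its exterior reverses
the signs of $h$ and $\delta V$, and leaves $\B$ unchanged.
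Dilation by $\lambda$ multiplies $P_H$ by $\lambda^{2n+1}$, divides $h$
by $\lambda$, and preserves strong stability and the index.

\begin{lemma}\label{lem:constraint}
A nonempty $C^2$ boundary is volume-preserving stationary if and only if
$H$ equals one constant $h$ on $\Sigma^*$. In that case it is
volume-preserving stable if and only if $\B\ge0$ on $\ker\delta V$.
In particular, a volume-preserving stable boundary has $\ind(\B)\le1$.
\end{lemma}
\begin{proof}
Fix a smooth compactly supported field $X_0$ with $\delta V[X_0]=1$.
Let $X$ be another such field, with $\delta V[X]=0$. The implicit
function theorem gives a function $\mu(\lambda)=O(\lambda^2)$ for which
$\mathrm{Id}+\lambda X+\mu(\lambda)X_0$ preserves volume.
So the initial velocities of volume-preserving variations are exactly
the elements of $\ker\delta V$.

Stationarity therefore means that $\delta P_H=h\,\delta V$ with
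$h=\delta P_H[X_0]$. By (V1) this is the equation $H=h$.
Along a volume-preserving variation, $P_H$ and $P_H-hV$ have the same
second derivative, so (V2) gives the criterion for stability.
The index bound follows because $\ker\delta V$ has codimension one.
\end{proof}

\subsection{A test field across the characteristic set}
From now on $H=h$ on $\Sigma^*$. For $k>0$ put
\[
 w=\sqrt{k^2+\alpha^2},\qquad
 W=\chi_1w\,\nu+(1-\chi_1)\frac w\alpha\,T .
\]
The normalized speed of $W$ is $w$. Where $|\alpha|>2$ we have $W=aT$,
with $a=w/\alpha$. In a characteristic chart
$a=\pm\sqrt{1+k^2g^2}$. Thus $W$ extends to a $C^1$ field on $\Sigma$,
and $|\nabla_ba|=O(g)$.

\begin{proposition}[Hessian of the test field]\label{prop:hessian}
For every $\phi\in C_c^1(\Sigma)$,
\begin{equation}\label{eq:hessian}
 \B(\phi W,\phi W)=\int_\Sigma\Bigl(w^2|\nabla_b\phi|^2
  -k^2\phi^2\Bigl(q+\frac{|\nabla_b\alpha|^2}{w^2}\Bigr)\Bigr)\ds .
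\end{equation}
\end{proposition}
\begin{proof}
Write $q_k=q+|\nabla_b\alpha|^2/w^2$ and $\psi=\chi_\rho\phi^2$, with
$\rho\le1/4$. We have $\nabla_bw=(\alpha/w)\nabla_b\alpha$ and
$\nabla_b(\alpha/w)=k^2w^{-3}\nabla_b\alpha$. Hence
\[
 \langle\nabla_bw,\nabla_b(\psi w)\rangle
 =\langle\nabla_b\alpha,\nabla_b(\psi\alpha)\rangle
   -k^2\psi\frac{|\nabla_b\alpha|^2}{w^2}.
\]
The two parts of (V3) now give
\begin{align*}
 \B(\chi_\rho\phi W,\phi W)
 &=\int\bigl(w^2\langle\nabla_b(\chi_\rho\phi),\nabla_b\phi\rangle
   +\langle\nabla_bw,\nabla_b(\psi w)\rangle-q\psi w^2\bigr)\ds\\
 &=\int\chi_\rho\bigl(w^2|\nabla_b\phi|^2-k^2\phi^2q_k\bigr)\ds
   +\int w^2\phi\langle\nabla_b\chi_\rho,\nabla_b\phi\rangle\ds .
\end{align*}
Near the support of $1-\chi_\rho$ the field $W$ is vertical.
By \eqref{eq:vertical} and $\alpha^2a^2=w^2$,
\begin{align*}
 \B((1-\chi_\rho)\phi W,\phi W)
 ={}&\int(1-\chi_\rho)\alpha^2|\nabla_b(\phi a)|^2\ds
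   -\int w^2\phi\langle\nabla_b\chi_\rho,\nabla_b\phi\rangle\ds\\
 &-\int\alpha^2\phi^2a\langle\nabla_b\chi_\rho,\nabla_ba\rangle\ds .
\end{align*}
Add the two identities. The terms containing
$\langle\nabla_b\chi_\rho,\nabla_b\phi\rangle$ cancel.
The last integral tends to zero by \eqref{eq:capacity}, because
$\alpha^2|\nabla_ba|=O(|\alpha|)$. The functions $\alpha^2$ and $q_k$ are
locally integrable, so dominated convergence applies to the remaining
terms and yields \eqref{eq:hessian}.
\end{proof}

\subsection{Curvature bounds}
We need a standard iteration; compare \cite[Lemma~6.1]{Giu}.

\begin{lemma}\label{lem:iteration}
Let $F\ge0$ be bounded on $[r,R]$, and let $a,b\ge0$. Suppose that
\[
 F(r_1)\le\tfrac12F(r_2)+a(r_2-r_1)^{-1}+b(r_2-r_1)^{-2}
 \qquad(r\le r_1<r_2\le R).
\]
Then $F(r)\le C\bigl(a(R-r)^{-1}+b(R-r)^{-2}\bigr)$.
\end{lemma}
\begin{proof}
Apply the hypothesis along the radii $R-(3/4)^j(R-r)$, $j\ge0$.
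The resulting series converge because $\frac12\cdot\frac{16}9<1$.
\end{proof}

\begin{proposition}[Curvature bound and spectral gap]\label{prop:curvature}
Suppose that $\Sigma$ is strongly stable in a neighbourhood of
$\overline{B_R}$, and let $0<r<R$. For every value of $h$,
\begin{equation}\label{eq:curvature}
 \int_{\Sigma\cap B_r}\K\ds\le\frac{C}{(R-r)^2}A(R).
\end{equation}
If $h=2n$, then $m(r)=\int_{\Sigma\cap B_r}(1+\alpha^2)\ds$ satisfies
\begin{equation}\label{eq:gap}
 m(r)\le\frac{C}{(R-r)^2}\,m(R).
\end{equation}
\end{proposition}
\begin{proof}
Since $n\ge2$, we have $q\ge|\Shape|^2-4|\nabla_b\alpha|+6\alpha^2$.
Also
$|\nabla_b\alpha|^2/w^2\ge\frac92|\nabla_b\alpha|-\frac{81}{16}w^2$.
Adding these gives $q_k\ge\frac12\K-6k^2$. Strong stability and
\eqref{eq:hessian} therefore imply
\[
 \int\phi^2\bigl(\tfrac12\K-6k^2\bigr)\ds
 \le\int\bigl(1+k^{-2}\alpha^2\bigr)|\nabla_b\phi|^2\ds .
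\]
Let $F(r)$ denote the left side of \eqref{eq:curvature}; it is finite
up to $r=R$. A standard cutoff for $B_{r_1}\subset B_{r_2}$ gives, with
$d=r_2-r_1$,
\[
 F(r_1)\le(12k^2+Cd^{-2})A(R)+Cd^{-2}k^{-2}F(r_2).
\]
Take $k^2=2Cd^{-2}$ and apply Lemma~\ref{lem:iteration}.

If $h=2n$, then $|\Shape|^2\ge4n^2/(2n-1)>5$. Take $k=1$ and use
$|\nabla_b\alpha|^2/w^2-4|\nabla_b\alpha|\ge-4w^2$. This gives
$q_1\ge5+6\alpha^2-4w^2\ge w^2$. Hence
$\int\phi^2w^2\ds\le\int w^2|\nabla_b\phi|^2\ds$, and a standard cutoff
yields \eqref{eq:gap}.
\end{proof}

\section{Facing sheets along horizontal lines}\label{sec:lines}
Stability does not control $S\alpha$, but by \eqref{eq:normal} it
controls every tangential derivative of $\nu$. For this reason we slice
by horizontal lines: their transversality to $\Sigma$ is measured by
$\nu$ alone.

\subsection{Coordinates along a horizontal direction}
Write the horizontal frame as $E_1=X_1$, $E_2=Y_1$, $E_3,\dots,E_{2n}$,
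and put $\nu_a=\langle\nu,E_a\rangle$. Use the coordinates
\[
 s=x_1,\qquad \xi=(y_1,x_2,y_2,\dots,x_n,y_n,\tau)\in\RR^{2n},\qquad
 \tau=t-x_1y_1 .
\]
Then $dV=ds\,d\xi$, $E_1=\partial_s$, $T=\partial_\tau$ and
$E_2=\partial_{y_1}-2s\partial_\tau$. The fields $E_3,\dots,E_{2n}$ do
not involve $s$ and have zero divergence on $\RR^{2n}$.
Let $\Gamma_\xi$ be the horizontal line obtained by fixing $\xi$.
It is parametrized by arclength $s$. By the area formula, almost every
$\Gamma_\xi$ meets $\Sigma$ transversally, and for Borel $\psi\ge0$,
\begin{equation}\label{eq:area}
 \int_{\RR^{2n}}\sum_{\Sigma\cap\Gamma_\xi}\psi\,d\xi
 =\int_\Sigma\psi\,|\nu_1|\ds .
\end{equation}

The set $\Sigma'=\{p\in\Sigma^*:\nu_1\ne0\}$ is locally a $C^2$ graph
$s=f(\xi)$, which we call a \emph{sheet}. Functions on a sheet are
regarded as functions of $\xi$. For $a\ge2$ let $E_a^f$ be the field on
$\RR^{2n}$ obtained from $E_a$ by substituting $s=f(\xi)$, and write
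$E^f=(E_2^f,\dots,E_{2n}^f)$. Only $E_2^f$ depends on $f$. We have
\begin{equation}\label{eq:sheet}
 E_a^ff=-\frac{\nu_a}{\nu_1},\qquad
 \partial_\tau f=-\frac\alpha{\nu_1},\qquad
 \sum_{a\ge2}E_a^f\nu_a=h .
\end{equation}
The first two identities come from the defining function $s-f$.
For the third, extend $\nu$ to be independent of $s$, and note that $H$
is the horizontal divergence of any unit extension of $\nu$.

The fields $E_a^f$ and $\partial_\tau$ lift to the tangent vectors
$E_a-(\nu_a/\nu_1)E_1$ and $S+\alpha(\nu-E_1/\nu_1)$. The first vector
and $\nu-E_1/\nu_1$ are horizontal and tangent. Consequently, for a
$C^1$ function $\theta$ on the sheet,
\begin{equation}\label{eq:lift}
 |E^f\theta|\le\frac{|\nabla_b\theta|}{|\nu_1|},\qquad
 |\partial_\tau\theta|\le|S\theta|+\frac{|\alpha||\nabla_b\theta|}{|\nu_1|}.
\end{equation}
To a weight $\theta\in C_c^1(\Sigma')$ with $0\le\theta\le1$ we
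associate the error density
\[
 \E=|E^f\theta|^2+|\partial_\tau\theta|
   +\theta^2\bigl(|\partial_\tau f|^2+|\partial_\tau\nu|\bigr).
\]

The weights we use are as follows. Put $\delta=1/(32n)$, and fix a
smooth $\zeta:[0,1]\to[0,1]$ that vanishes on $[0,\delta]$ and equals
one on $[2\delta,1]$. Given $r_1<r_2$, put $d=(r_2-r_1)/3$, let $\phi$
be a standard cutoff for $B_{r_1+d}\subset B_{r_1+2d}$, and set
\begin{equation}\label{eq:weight}
 \theta=\phi\,\chi_\rho\,\zeta(|\nu_1|).
\end{equation}

\begin{lemma}\label{lem:error}
If $\Sigma$ is strongly stable in a neighbourhood of
$\overline{B_{r_2}}$, then the weights \eqref{eq:weight} satisfy
\[
 \limsup_{\rho\downarrow0}\int_{\RR^{2n}}
   \sum_{\Sigma'\cap\Gamma_\xi}\E\,d\xi\le Cd^{-2}A(r_2).
\]
\end{lemma}
\begin{proof}
On the support of $\theta$ we have $|\nu_1|\ge\delta$. Also
$|S\phi|\le|T\phi|+|\alpha||\nabla_H\phi|\le Cd^{-2}+\alpha^2$.
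By \eqref{eq:normal}, \eqref{eq:sheet} and \eqref{eq:lift},
\[
 \E\le C\,\mathbf 1_{B_{r_1+2d}}
  \bigl(d^{-2}+\K+|\nabla_b\chi_\rho|^2+|S\chi_\rho|\bigr).
\]
Now use \eqref{eq:area}, \eqref{eq:capacity} and \eqref{eq:curvature}.
\end{proof}

\subsection{The pair inequality}
Let $\theta\in C_c^1(\Sigma')$ take values in $[0,1]$. Each line meets
its support in finitely many points, because the support is compact and
transverse to the lines. List these points by increasing $s$-coordinate,
$f_1<f_2<\cdots$, and denote the data at the $i$th point by
$\theta_i$, $\nu^i$ and $\E_i$.

Call a pair $i<j$ \emph{facing} if $\nu_1^i<0<\nu_1^j$. The two ends of
a chord of $\Omega$ are of this type. Consecutive points do not depend
continuously on $\xi$, so we use all facing pairs and discount each by
the weight lying between its points. For $\eps>0$ put
\[
 \ell_{ij}=f_j-f_i,\qquad M_{ij}=\sum_{i<k<j}\theta_k^2,\qquad
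 \omega_{ij}=\theta_i^2\theta_j^2\exp\bigl(-M_{ij}-\ell_{ij}/\eps\bigr).
\]

\begin{proposition}[Pair inequality]\label{prop:pairs}
For every $\eps>0$,
\begin{equation}\label{eq:pairs}
 h\int_{\RR^{2n}}\sum_{(i,j)\ \mathrm{facing}}\omega_{ij}\,d\xi
 \le C\eps\int_{\RR^{2n}}\sum_k\E_k\,d\xi .
\end{equation}
\end{proposition}
\begin{proof}
For a facing pair put $v_a=\nu_a^i+\nu_a^j$ and $D_a=E_a^{f_j}$, for
$a\ge2$, so that $|v|\le2$. Consider the vector field
\[
 \mathcal Y=\sum_{(i,j)\ \mathrm{facing}}\omega_{ij}\sum_{a\ge2}v_aD_a
 \qquad\text{on }\RR^{2n}.
\]
Over a neighbourhood of any $\xi$, the support of $\theta$ lies in
finitely many sheets. They are disjoint, and hence ordered, because
$\Sigma$ is embedded. Points with $\theta=0$ do not affect the sum.
Thus $\mathcal Y$ is $C^1$. It has compact support, so
$\int\dv\mathcal Y\,d\xi=0$.

Fix a facing pair and omit the subscripts from $\ell$, $M$ and $\omega$.
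We may assume $\omega>0$, since $d\omega=0$ wherever $\omega=0$.
For $i\le k\le j$,
\begin{equation}\label{eq:frozen}
 D_2=E_2^{f_k}-2(f_j-f_k)\partial_\tau,\qquad
 D_a=E_a^{f_k}\quad(a\ge3).
\end{equation}
Also $\dv D_2=-2\partial_\tau f_j$. With \eqref{eq:sheet} this gives
\begin{equation}\label{eq:div}
 \frac1\omega\dv\Bigl(\omega\sum_av_aD_a\Bigr)
 =2h-2\ell\,\partial_\tau\nu_2^i-2v_2\,\partial_\tau f_j
  -\frac{v\cdot D\ell}\eps+v\cdot D\Lambda,
\end{equation}
where $\Lambda=\log(\theta_i^2\theta_j^2)-M$.

The term containing $D\ell$ has a favourable principal part.
Put $c_i=|\nu_1^i|$ and $c_j=|\nu_1^j|$. By \eqref{eq:sheet} and
\eqref{eq:frozen},
\[
 -v\cdot D\ell=\sum_{a\ge2}(\nu_a^i+\nu_a^j)
   \Bigl(\frac{\nu_a^i}{c_i}+\frac{\nu_a^j}{c_j}\Bigr)
   -2\ell v_2\,\partial_\tau f_i .
\]
Since $\nu^i,\nu^j$ are unit vectors and $\nu_1^i\nu_1^j=-c_ic_j$, the
sum on the right equals
\[
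 \Bigl(\frac1{c_i}+\frac1{c_j}\Bigr)\bigl(1+\langle\nu^i,\nu^j\rangle\bigr)
 =\frac12\Bigl(\frac1{c_i}+\frac1{c_j}\Bigr)|\nu^i+\nu^j|^2\ge|v|^2 .
\]

To estimate $D\Lambda$, put
\begin{align*}
 \mathsf a&=\frac{|E^{f_i}\theta_i|}{\theta_i}
   +\frac{|E^{f_j}\theta_j|}{\theta_j}
   +\sum_{i<k<j}\theta_k|E^{f_k}\theta_k|,\\
 \mathsf b&=\frac{|\partial_\tau\theta_i|}{\theta_i}
   +\sum_{i<k<j}\theta_k|\partial_\tau\theta_k| .
\end{align*}
Then \eqref{eq:frozen} gives
$|v\cdot D\Lambda|\le2|v|\mathsf a+8\ell\,\mathsf b$.
Completing the square in $|v|$, we find that \eqref{eq:div} is at least
$2h-\mathcal R$, where
\[
 \mathcal R=\eps\Bigl(\mathsf a+|\partial_\tau f_j|
     +\frac\ell\eps|\partial_\tau f_i|\Bigr)^2
   +\ell\bigl(2|\partial_\tau\nu^i|+8\mathsf b\bigr).
\]

The factor $e^{-\ell/\eps}$ in $\omega$ absorbs the powers of
$\ell/\eps$. By Cauchy--Schwarz, the square of the sum over $k$ in
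$\mathsf a$ is at most $M\sum_{i<k<j}|E^{f_k}\theta_k|^2$, and
$(1+M)e^{-M}\le Ce^{-M/2}$. Hence
\begin{equation}\label{eq:remainder}
 \omega\mathcal R\le C\eps\,e^{-M_{ij}/2}
 \Bigl(\theta_j^2\E_i+\theta_i^2\E_j
       +\theta_i^2\theta_j^2\sum_{i<k<j}\E_k\Bigr).
\end{equation}

It remains to sum over the pairs, with a constant that is independent of
the number of sheets. Since $x\le3(1-e^{-x/2})$ on $[0,1]$, telescoping
gives, for each $k$,
\[
 \sum_{j>k}\theta_j^2e^{-M_{kj}/2}\le3,\qquad
 \sum_{i<k}\theta_i^2e^{-M_{ik}/2}\le3 .
\]
Moreover $M_{ij}\ge M_{ik}+M_{kj}$ for $i<k<j$. When
\eqref{eq:remainder} is summed over all $i<j$, the coefficient of each
$\E_k$ is therefore at most $(3+3+9)C\eps$. Thus
\[
 \dv\mathcal Y\ge2h\sum_{(i,j)\ \mathrm{facing}}\omega_{ij}
   -C\eps\sum_k\E_k ,
\]
and integration proves \eqref{eq:pairs}.
\end{proof}

\section{The perimeter of a stable boundary}\label{sec:local}
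The pair inequality first gives a polynomial upper bound for the
perimeter. We then prove a lower bound. The spectral gap
\eqref{eq:gap} makes the two incompatible on large balls.
Only the part of $\Omega$ inside $B_{2r}(p)$ enters the argument.

\begin{theorem}[Local perimeter estimate]\label{thm:local}
Let $n\ge2$. Suppose that, inside $B_{2r}(p)$, the open set $\Omega$ has
a $C^2$ boundary $\Sigma$ which contains $p$, has constant horizontal
mean curvature $h\in\RR$, and is strongly stable. Then
\[
 \sigma_H(\Sigma\cap B_r(p))\ge c\,r^{2n+1},\qquad
 |h|\,\sigma_H(\Sigma\cap B_r(p))\le C\,r^{2n}.
\]
In particular, $|h|r\le C$.
\end{theorem}

We may assume $p=0$ and, after passing to the exterior, $h\ge0$.
Unitary rotations of $z$ carry $E_1$ to each $E_a$ and preserve the
balls $B_r$. So an estimate proved for $\nu_1$ holds for every $\nu_a$.
Note that $\sum_a|\nu_a|\ge1$.

\subsection{Counting chords}
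Suppose $h>0$. We show that
\begin{equation}\label{eq:upper}
 A(r)\le C\bigl(r^{2n+1}+r^{2n}/h\bigr).
\end{equation}
Let $r\le r_1<r_2\le3r/2$, take the weights \eqref{eq:weight}, and let
$0<\eps\le d$. Consider a line $\Gamma_\xi$ transverse to $\Sigma$.
Each point of $\Sigma\cap\Gamma_\xi\cap B_{r_1}$ is an end of one
component of $\Omega\cap\Gamma_\xi$, which we call its chord.
A chord has at most two ends. There are three cases.

\begin{enumerate}[label=\textup{(\alph*)}]
\item The chord is longer than $\eps$. It then contains a segment of
length $\eps$ inside $B_{r_1+d}$. The number of points of this kind is
at most $2/\eps$ times the length of $\Gamma_\xi\cap B_{r_2}$.
\item The chord has length at most $\eps$, and $|\nu_1|<2\delta$ at one
of its ends. That end lies in $B_{r_2}$. The number of points of this
kind is at most twice the number of points of
$\Sigma\cap\Gamma_\xi\cap B_{r_2}$ with $|\nu_1|<2\delta$.
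\item The chord has length at most $\eps$, and $|\nu_1|\ge2\delta$ at
both ends. Both ends lie in $B_{r_1+d}$, so $\theta=1$ there once $\rho$
is small. They form a facing pair with $M_{ij}=0$ and
$\omega_{ij}\ge e^{-1}$. The number of points of this kind is at most
$2e\liminf_{\rho\downarrow0}\sum\omega_{ij}$.
\end{enumerate}

Integrate in $\xi$ and use \eqref{eq:area}. In case (c) apply Fatou's
lemma, Proposition~\ref{prop:pairs} and Lemma~\ref{lem:error}.
The result is
\[
 \int_{\Sigma\cap B_{r_1}}|\nu_1|\ds
 \le\frac2\eps|B_{r_2}|+4\delta A(r_2)+\frac{C\eps}{hd^2}A(r_2).
\]
Sum over the $2n$ directions. Since $8n\delta=1/4$,
\[
 A(r_1)\le\frac{Cr^{2n+2}}\eps
   +\Bigl(\frac14+\frac{C\eps}{hd^2}\Bigr)A(r_2).
\]
Choose $\eps=c\min\{d,hd^2\}$, with $c\le1$ so small that the last
coefficient is at most $1/2$. The function $A$ is bounded on $[r,3r/2]$,
and Lemma~\ref{lem:iteration} gives \eqref{eq:upper}.

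\subsection{The lower density bound}
Here $h$ is arbitrary, so we may dilate to $r=1$. Let
$1/2\le r_1<r_2\le1$, take the weights \eqref{eq:weight}, and put
\[
 u(\xi)=\sum_{\Sigma'\cap\Gamma_\xi}\theta^2 .
\]
Like $\mathcal Y$, this function is $C^1$ and compactly supported.
The horizontal coordinates are bounded by one on $B_1$. Each coordinate
derivative in $\xi$ is therefore a bounded combination of
$\partial_\tau$ and the fields $E_a^f$, and
\[
 |Du|\le C\sum\theta\bigl(|E^f\theta|+|\partial_\tau\theta|\bigr)
     \le C\sum(\theta^2+\E).
\]
Put $\gamma=2n/(2n-1)$. The Euclidean Sobolev inequality on $\RR^{2n}$,
together with \eqref{eq:area} and Lemma~\ref{lem:error}, gives
\[
 \limsup_{\rho\downarrow0}\int_{\RR^{2n}}u^\gamma\,d\xi
 \le C\bigl(d^{-2}A(r_2)\bigr)^\gamma .
\]

Let $u_0(\xi)$ count the points of
$\Sigma^*\cap\Gamma_\xi\cap B_{r_1}$ with $|\nu_1|\ge2\delta$.
Since $u_0$ is integer valued,
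$u_0\le u_0^\gamma\le\liminf_{\rho\downarrow0}u^\gamma$.
By \eqref{eq:area} and Fatou's lemma,
\[
 2\delta\,\sigma_H\bigl(\Sigma\cap B_{r_1}\cap\{|\nu_1|\ge2\delta\}\bigr)
 \le C\bigl(d^{-2}A(r_2)\bigr)^\gamma .
\]
At each regular point some $|\nu_a|$ is at least $1/(2n)\ge2\delta$.
Summing over the directions, we obtain
\[
 A(r_1)\le C\bigl((r_2-r_1)^{-2}A(r_2)\bigr)^\gamma .
\]

The numbers $a_j=A(\frac12+2^{-j-1})$ thus satisfy
$a_{j+1}\le C\,16^ja_j^\gamma$. If $Ca_0^{\gamma-1}\le16^{-(2n-1)}$,
induction gives $a_j\le16^{-(2n-1)j}a_0$, and hence $A(1/2)=0$.
This is impossible, because $0\in\Sigma$ and $\Sigma^*$ is dense.
Therefore $A(1)\ge c$. At the original scale,
\begin{equation}\label{eq:lower}
 A(r)\ge c\,r^{2n+1}.
\end{equation}

\subsection{The radius bound}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
The first estimate is \eqref{eq:lower}. The second is trivial for $h=0$,
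so we dilate to $h=2n$. By \eqref{eq:upper}, it suffices to bound $r$ in
terms of $n$.

For $1\le R\le r/2$, apply \eqref{eq:curvature}, and then
\eqref{eq:upper} at radius $2R$. This gives
\[
 m(R)\le A(R)+CR^{-2}A(2R)\le CR^{2n+1}.
\]
By \eqref{eq:gap} there is $L=L(n)$ such that $m(R)\le\frac12m(R+L)$
whenever $R+L<2r$. If $r\ge2(1+jL)$ for an integer $j\ge0$, then
\eqref{eq:lower} at radius one yields
\[
 c\le m(1)\le2^{-j}m(1+jL)\le C\,2^{-j}(1+jL)^{2n+1}.
\]
This fails for some $j$ depending only on $n$. Hence $r\le C$.
\end{proof}

\begin{remark}[Sharpness]
Both orders in Theorem~\ref{thm:local} are attained. For the lower bound,
take a vertical hyperplane. For the upper bound, let $hr>0$ be small.
Vertical cylinders over spheres of radius $(2n-1)/h$ in $\RR^{2n}$ have
mean curvature $h$. Inside $B_{2r}$ one can stack about $1/(hr)$ disjoint
layers of thickness comparable to $hr^2$, each bounded by two such
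cylinders. A horizontal translation gives a positive Jacobi field on
every sheet, so the boundary is strongly stable. Its perimeter in $B_r$
is comparable to $r^{2n}/h$.
\end{remark}

\section{Index and rigidity}\label{sec:global}
Call a ball \emph{unstable} if $\Sigma$ is not strongly stable in it.
Fields with disjoint supports are $\B$-orthogonal. A family of pairwise
disjoint unstable balls therefore has at most $\ind(\B)$ members.
We apply this observation at every dyadic scale.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Normalize to $h=2n$. By Theorem~\ref{thm:local} there is $r_0=r_0(n)$
such that $B_{r_0}(p)$ is unstable for every $p\in\Sigma$. Put
\[
 r_j=2^{-j}r_0,\qquad
 \Sigma_j=\{p\in\Sigma:B_{r_j}(p)\text{ is unstable}\}.
\]
Then $\Sigma=\Sigma_0\supset\Sigma_1\supset\cdots$.
A $2r_j$-separated subset of $\Sigma_j$ has at most $I$ points.
Taking a maximal one, we cover $\Sigma_j$ by at most $I$ balls of radius
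$2r_j$. For $j=0$ this is the asserted covering. Since $\Sigma$ is
closed, it is compact.

Choose a maximal $r_{j+2}$-separated subset of
$\Sigma_j\setminus\Sigma_{j+1}$. Comparing volumes with the preceding
cover shows that it has at most $24^{2n+2}I$ points. For each of these
points $p$, the boundary is strongly stable in $B_{r_{j+1}}(p)$.
Theorem~\ref{thm:local} then bounds the perimeter in $B_{r_{j+2}}(p)$ by
$Cr_j^{2n}$. These balls cover $\Sigma_j\setminus\Sigma_{j+1}$.

The set $\bigcap_j\Sigma_j$ has at most $I$ points, and so has zero
measure. Therefore
\[
 P_H(\Sigma)\le CI\sum_{j\ge0}r_j^{2n}\le CI .
\]
Undoing the dilation gives \eqref{eq:index}.
\end{proof}

For compact boundaries we use
\cite[Theorem~1.1, Lemma~3.1 and Proposition~3.2]{Rig} in the following
form. Let $n\ge2$, and let a bounded nonempty open set have a
volume-preserving stationary $C^2$ boundary. Then $h>0$ and
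$\ind(\B)\ge1$. Moreover, the index equals one if and only if $\B\ge0$
on $\ker\delta V$, and this holds if and only if the boundary is a Pansu
sphere.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
The implication (i)$\Rightarrow$(ii) follows from the quoted result and
Lemma~\ref{lem:constraint}. That lemma also gives
(ii)$\Rightarrow$(iii).

Assume (iii). We first show that $\Sigma$ is compact. If $h\ne0$, this
is Theorem~\ref{thm:index}. Suppose instead that $P_H(\Sigma)<\infty$.
An unbounded $\Sigma$ would contain the centres of infinitely many
disjoint balls of radius two. At most one of them is unstable.
Each of the others contains perimeter at least $c$, by
Theorem~\ref{thm:local}. This contradicts $P_H(\Sigma)<\infty$.

The complement of a large Euclidean ball is connected and misses
$\Sigma$. Hence either $\Omega$ or its exterior is bounded.
This bounded open set is nonempty and has the same boundary and the same
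Hessian. Its index is at least one, and by (iii) it is exactly one.
The quoted result identifies $\Sigma$ as a Pansu sphere, which proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
By Theorem~\ref{thm:index}, $\Sigma$ is compact, so it has finitely many
components. Each of them bounds a bounded open set, by the
Jordan--Brouwer theorem, and has constant mean curvature.
The form $\B$ is the orthogonal sum of the Hessians of the components,
so their indices add up to $I$. Each index is at least one, with equality
precisely for a Pansu sphere.
\end{proof}

\begin{remark}[Use of the hypotheses]
The assumption $n\ge2$ gives the decay in \eqref{eq:capacity} and the
integrability of $\K$. It also makes the term $2(n+1)\alpha^2$ in $q$
exceed the loss of $4\alpha^2$ caused by $4e_n\alpha$.
The existence of the open set $\Omega$ is essential for the upper bound
\eqref{eq:upper}. It makes the sheets disjoint and makes their
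orientations alternate along each line.
\end{remark}

\appendix
\section{The normal in the nonhorizontal tangent direction}\label{app:normal}
The following identity uses only the commutation relations, so it holds
at $C^2$ regularity.

\begin{lemma}
On the regular part of any oriented $C^2$ hypersurface,
$\nabla_S\nu=\nabla_b\alpha+2\alpha^2e_n$.
\end{lemma}
\begin{proof}
Let $\varrho$ be a local $C^2$ defining function that increases in the
direction of $N$, and put $\lambda=|\nabla_H\varrho|$. Extend the normal
data by $\nu=\nabla_H\varrho/\lambda$ and $\alpha=T\varrho/\lambda$.
Fix a regular point. Let $X$ and $U$ be left-invariant horizontal fields
with $X\perp\nu$ and $U=\nu$ at that point. Since $T$ is central, we have
there
\[
 \langle\nabla_T\nu,X\rangle=\frac{TX\varrho}\lambda
 =\frac{X(\alpha\lambda)}\lambda=X\alpha+\alpha\frac{X\lambda}\lambda .
\]
At the same point $XU\varrho=X\lambda$, and
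$[U,X]=-2\langle JU,X\rangle T$. Hence
\[
 \langle\nabla_\nu\nu,X\rangle=\frac{UX\varrho}\lambda
 =\frac{X\lambda}\lambda-2\alpha\langle e_n,X\rangle .
\]
Subtracting $\alpha$ times the second identity from the first gives
\[
 \langle\nabla_S\nu,X\rangle=X\alpha+2\alpha^2\langle e_n,X\rangle .
\]
This proves the claim, because $\nabla_S\nu$ is horizontal and orthogonal
to $\nu$.
\end{proof}

\end{document}
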